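\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A[1]{\mathcal A_T^{#1}}
\newcommand\B[1]{\mathcal B^{#1}}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\newcommand\Z{\mathcal Z}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\UU{\mathbb U}
\newcommand\one{\mathbf 1}
\newcommand\interior{\operatorname{int}}
\newcommand\dom{\operatorname{dom}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ba{\operatorname{ba}}
\newcommand\conv{\operatorname{conv}}
\newcommand\E[1]{\mathrm E\big[#1\big]}
\newcommand\ip[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

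\begin{document}

\title{Multivariate Utility Maximization with Transaction Costs:\\ A Short Proof of the Campi--Owen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal investment theorem of Campi and Owen for a currency market with proportional transaction costs. The theorem states that, if the value function is asymptotically satiable, then the optimal terminal portfolio exists, is unique, and is determined by the countably additive part of any dual minimizer. We obtain existence from the identity $a+b=\max(a,b)+\min(a,b)$ and Fatou's lemma, without duality or uniform integrability. Uniqueness and the dual formula follow by shifting the optimizer by a constant vector on an event.

\medskip
\textbf{AMS Classification (2020):} Primary -- 91G10, Secondary -- 49N15, 49J55.
\end{abstract}

\section{Introduction}

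This note concerns an investor who exchanges $D$ currencies during $[0,T]$, pays proportional transaction costs, and consumes the first $d$ currencies at time $T$, where $1\le d\le D$. The market is Kabanov's model \cite{Kaba} in the form given by Campi and Schachermayer \cite{CampScha}, in which bid and ask rates may be random and may jump. Campi and Owen \cite[Theorem 3.12]{CampOwen} proved that such an investor has a unique optimal terminal portfolio, and expressed it through the solution of a dual problem.\footnote{Results of \cite{CampOwen} are numbered as in the arXiv version.} Our purpose is to give a short proof of their theorem in its full generality.

Vectors are ordered coordinatewise, and $\one:=(1,\dots,1)$. Preferences are given by a concave, increasing function $U:\RR^d\to[-\infty,\infty)$ whose effective domain $\dom(U):=\{U>-\infty\}$ has closure $\RR_+^d$.

\begin{assumption}\label{ass:basic}
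The function $U$ is
\begin{enumerate}
\item upper semi-continuous;
\item strictly concave on $\interior(\RR_+^d)$;
\item essentially smooth: it is differentiable on $\interior(\RR_+^d)$, and $|\nabla U(z_n)|\to\infty$ whenever interior points $z_n$ converge to a boundary point of $\RR_+^d$.
\end{enumerate}
\end{assumption}

A fourth condition in \cite{CampOwen}, asymptotic satiability of $U$ itself, will not be used. Let $P:\RR^D\to\RR^d$ be the projection onto the first $d$ coordinates. Put $\tilde U(z):=U(Pz)$ for $z\in\RR_+^D$, and $\tilde U(z):=-\infty$ otherwise. Like $U$, this function is concave, increasing, upper semi-continuous, and finite on the open orthant. Writing $\A x$ for the set of terminal portfolios attainable from $x\in\RR^D$, the primal problem is
\begin{equation}\label{eqn:primal}
u(x):=\sup\big\{\E{\tilde U(X)}:X\in\A x\big\},
\end{equation}
where an expectation is $-\infty$ whenever the negative part of the integrand is not integrable. The remaining hypotheses concern the value function $u$.

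\begin{assumption}\label{ass:finite}
There is an $x_0\in\interior(\dom(u))$ with $u(x_0)<\infty$.
\end{assumption}

\begin{assumption}\label{ass:satiable}
The function $u$ is asymptotically satiable: for each $\epsilon>0$, its upper semi-continuous hull $\cl(u)$ has a supergradient in $[0,\epsilon)^D$ at some point.
\end{assumption}

The proof has three steps. In Proposition \ref{thm:existence} we show that an almost sure limit $X$ of a maximizing sequence satisfies
\begin{equation}\label{eqn:key}
u(x)-\E{\tilde U(X)}\le u((k+1)x)-u(kx),\qquad k=1,2,\dots
\end{equation}
Assumption \ref{ass:satiable} rules out linear growth of $u$, so $X$ is optimal. In Proposition \ref{thm:duality} we obtain a dual minimizer as a supergradient of the optimal value with respect to a bounded random endowment. In Theorem \ref{thm:optimal} we compare $X$ with $X+h\chi_A$, for vectors $h$ and events $A$. This identifies $X$ in terms of any dual minimizer, and uniqueness follows.

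\bigskip

The proof in \cite{CampOwen} constructs the primal solution from the dual one, working with finitely additive measures as in \cite{CvitSchaWang}. In addition to Lagrange duality, it requires a dual characterization of asymptotic satiability (Proposition 2.15 there), an integral representation of the dual functional (Lemma 3.3), a computation of the conjugate of $u$ by weak$^*$ compactness (Proposition 3.6), a perturbation argument which keeps the dual density off the boundary of the orthant (Proposition 3.9), and a variational analysis of the dual problem (Proposition 3.11). Our argument needs none of these five steps. Benedetti and Campi \cite{BeneCamp} later extended the dual approach to random endowments.

The closest antecedent of our existence proof is \cite[Lemma 1]{KramScha}, for univariate utility in a frictionless market. Kramkov and Schachermayer show that sublinear growth of $u$ makes the positive parts of the utilities uniformly integrable. Arguing by contradiction, they extract a subsequence and disjoint events which each carry a fixed amount of utility, and paste the corresponding claims together. Their argument is also the one used in \cite{Sior,BiagCern}. Bouchard and Pham \cite{BoucPham} brought this approach to a multivariate discrete-time model by means of an auxiliary univariate problem. Direct existence proofs under transaction costs, for univariate utility with reasonable asymptotic elasticity, are given in \cite{Guas,BCKM}.

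The idea that a loss of utility in the limit could be repeated, and would then force linear growth of $u$, is therefore due to Kramkov and Schachermayer. Our contribution is to derive \eqref{eqn:key} from a single pointwise inequality, which makes uniform integrability, disjoint events and auxiliary problems unnecessary. We do not know of an earlier use of this argument. The other two steps adapt classical devices: duality by perturbation \cite[Chapter III]{EkelTema}, and Rockafellar's observation \cite{Rock71} that the countably additive part of a supergradient of an integral functional on $L^\infty$ is a pointwise supergradient.

We share with \cite{CampOwen} the super-replication theorem of \cite{CampScha}, the Hahn--Banach theorem, the Yosida--Hewitt decomposition and elementary convex analysis. The only further tool is the standard lemma on almost surely convergent convex combinations. These facts are stated in Section \ref{sec:prelim}, and the theorem is proved in Section \ref{sec:main}. The appendix verifies two routine lemmas from Section \ref{sec:prelim}.

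\section{Preliminaries}\label{sec:prelim}

\subsection{The bid-ask model}

Let $(\Omega,(\F_t)_{t\in[0,T]},\PP)$ satisfy the usual conditions. The spaces $L^0$, $L^1$ and $L^\infty$ refer to $\F_T$, and $\|\xi\|_\infty:=\max_i\|\xi^i\|_\infty$. At time $t$, one unit of asset $j$ costs $\pi_t^{ij}$ units of asset $i$. The matrix process $\Pi=(\pi^{ij})$ is adapted and c\`adl\`ag, with $\pi^{ij}>0$, $\pi^{ii}=1$ and $\pi^{ij}\le\pi^{ik}\pi^{kj}$. The solvency cone $K_t$ is generated by the basis vectors $e^i$ and the vectors $\pi_t^{ij}e^i-e^j$. Its positive polar $K_t^*$ is contained in $\RR_+^D$.

A \emph{strictly consistent price process} is a c\`adl\`ag martingale $Z$ such that $Z_\tau\in\interior(K_\tau^*)$ a.s.\ on $\{\tau<\infty\}$ for every $[0,T]\cup\{\infty\}$-valued stopping time $\tau$, and also $Z_{\tau-}\in\interior(K_{\tau-}^*)$ there if $\tau$ is predictable. In particular $Z_T$ has strictly positive coordinates. These processes form the set $\Z^s$. The standing assumptions of \cite{CampOwen} are in force throughout.

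\begin{assumption}\label{ass:market}
$\Z^s\neq\emptyset$, $\F_{T-}=\F_T$, and $\Pi_{T-}=\Pi_T$ a.s.
\end{assumption}

An \emph{admissible portfolio} is a predictable $\RR^D$-valued process $V$ of finite variation for which there is a constant $a>0$ such that, almost surely,
\[
V_\sigma-V_\tau\in\overline{\conv}\Big(\{0\}\cup\bigcup_{\sigma\le t<\tau}K_t\Big),\qquad V_T+a\one\in K_T,\qquad \ip{V_\tau+a\one}{Z_\tau}\ge0
\]
whenever $\sigma\le\tau\le T$ are stopping times and $Z\in\Z^s$. The set $\A x$ consists of the values $V_T$ of admissible portfolios with $V_0=x$. Thus $\A0$ is a convex cone and $\A x=x+\A0$. Put $\B x:=\A x\cap L^0(\RR_+^D)$. We use the theorem of Campi and Schachermayer \cite[Theorem 4.1]{CampScha} in the same form as \cite{CampOwen}.

\begin{theorem}[Super-replication]\label{thm:superrep}
An element $X$ of $L^0(\RR_+^D)$ lies in $\B x$ if and only if $\E{\ip X{Z_T}}\le\E{\ip x{Z_0}}$ for all $Z\in\Z^s$.
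\end{theorem}

Consequently,
\begin{equation}\label{eqn:solid}
X\in\B x,\quad X'\in L^0(\RR_+^D),\quad X-X'\in K_T\text{ a.s.}\qquad\Longrightarrow\qquad X'\in\B x.
\end{equation}
This applies in particular when $0\le X'\le X$. A second consequence is proved in the appendix.

\begin{lemma}\label{thm:compact}
For every sequence $(X_n)$ in $\B x$ there are $X_n'\in\conv(X_n,X_{n+1},\dots)$ which converge a.s.\ to an element of $\B x$.
\end{lemma}

\subsection{Convex analysis}

Let $\phi$ be a concave function from a normed space to $[-\infty,\infty)$. A \emph{supergradient} of $\phi$ at $z\in\dom(\phi)$ is a continuous linear functional $p$ such that $\phi(z+h)\le\phi(z)+p(h)$ for all $h$. The set of these is $\partial\phi(z)$. By the Hahn--Banach theorem, $\partial\phi(z)\neq\emptyset$ if $\phi$ is bounded on a neighbourhood of $z$ \cite[Chapter I, Lemma 2.1 and Proposition 5.2]{EkelTema}.

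The dual function of $U$ is $U^*(p):=\sup_z\{U(z)-\ip zp\}$. The next lemma belongs to the classical theory of the Legendre transform \cite[\S26]{Rock}; a proof is included in the appendix.

\begin{lemma}\label{thm:legendre}
Let Assumption \ref{ass:basic} hold and let $p\in\partial U(z)$. Then $z,p\in\interior(\RR_+^d)$, the function $U^*$ is differentiable at $p$, and $z=-\nabla U^*(p)$.
\end{lemma}

For $y\in\RR_+^D$ such that $U^*$ is differentiable at $Py$, we write
\[
\tilde I(y):=(-\nabla U^*(Py),0,\dots,0)\in\RR^D.
\]

\subsection{Finitely additive vector measures}

We apply the results of Yosida and Hewitt \cite[\S\S1--2]{YosiHewi} to each coordinate. The dual of $L^\infty(\RR^D)$ is the space $\ba(\RR^D)$ of bounded, finitely additive, $\RR^D$-valued measures on $\F_T$ which vanish on $\PP$-null sets. We write $m(\xi)$ for the pairing. Each nonnegative $m\in\ba(\RR^D)$ decomposes uniquely as $m^c+m^p$, where $m^c\ge0$ is countably additive and $m^p\ge0$ is purely finitely additive. Moreover, there are events $\Omega_k$ with $\PP(\Omega_k)\to1$ and $m^p(\Omega_k)=0$. With $Y:=\mathrm dm^c/\mathrm d\PP\in L^1(\RR_+^D)$, and $\chi_A$ the indicator of $A$, it follows that
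\begin{equation}\label{eqn:YH}
m(h\chi_A)=\E{\ip hY\chi_A}\qquad\text{for all }h\in\RR^D\text{ and all events }A\subseteq\Omega_k.
\end{equation}

\section{Main results}\label{sec:main}

We first record what is needed from the two assumptions on $u$.

\begin{lemma}\label{thm:value}
Under Assumption \ref{ass:finite}, $u(x)<\infty$ for every $x\in\RR^D$. If Assumption \ref{ass:satiable} also holds, then $\limsup_{N\to\infty}u(Nx)/N\le0$.
\end{lemma}

\begin{proof}
Write $x_0=\lambda x+(1-\lambda)x'$ with $\lambda\in(0,1)$ and $x'\in\dom(u)$. Since $\A0$ is convex and $\tilde U$ is concave, $u(x)=\infty$ would force $u(x_0)=\infty$. Hence $u$ is concave and never $+\infty$, and the same is then true of $\cl(u)$. A supergradient $p\in[0,\epsilon)^D$ of $\cl(u)$ gives a constant $c$ with $u\le c+\ip\cdot p$. The upper limit is therefore at most $\epsilon\sum_i|x^i|$, for every $\epsilon>0$.
\end{proof}

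For $x\in\dom(u)$, the supremum in \eqref{eqn:primal} may thus be restricted to those $X$ for which $\tilde U(X)$ is integrable. All such $X$ lie in $\B x$.

\begin{proposition}[Existence]\label{thm:existence}
Suppose that $U$ is upper semi-continuous and that Assumptions \ref{ass:finite} and \ref{ass:satiable} hold. Then \eqref{eqn:primal} has a solution for every $x\in\dom(u)$.
\end{proposition}

\begin{proof}
Choose $X_n\in\B x$ with $\tilde U(X_n)$ integrable and $\E{\tilde U(X_n)}\to u(x)$. By concavity, the convex combinations in Lemma \ref{thm:compact} have the same properties, so we may assume that $X_n\to X\in\B x$ a.s.

Fix an integer $k\ge1$. The value $u(kx)$ is finite, because $X_1\le kX_1\in\A{kx}$. Take any $W\in\B{kx}$ with $\tilde U(W)$ integrable. Since $\tilde U$ is increasing, the larger of $\tilde U(X_n)$ and $\tilde U(W)$ is at most $\tilde U(X_n+W)$. Hence
\[
\tilde U(X_n)+\tilde U(W)\le\tilde U(X_n+W)+\min\{\tilde U(X_n),\tilde U(W)\}.
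\]
Here $X_n+W\in\A{(k+1)x}$. The minimum is bounded above by the integrable variable $\tilde U(W)$, and its upper limit is at most $\tilde U(X)$ by upper semi-continuity. Taking expectations and applying Fatou's lemma gives
\[
u(x)+\E{\tilde U(W)}\le u((k+1)x)+\E{\tilde U(X)}.
\]
In particular $\E{\tilde U(X)}$ is finite. Taking the supremum over $W$ yields \eqref{eqn:key}, and summing over $k=1,\dots,N-1$ gives
\[
(N-1)\big(u(x)-\E{\tilde U(X)}\big)\le u(Nx)-u(x).
\]
Divide by $N$ and let $N\to\infty$. By Lemma \ref{thm:value}, $\E{\tilde U(X)}\ge u(x)$.
\end{proof}

Let $\C:=\A0\cap L^\infty(\RR^D)$ and $\D:=\{m\in\ba(\RR^D):m(\xi)\le0\text{ for all }\xi\in\C\}$. The dual problem of \cite{CampOwen} is
\begin{equation}\label{eqn:dual}
\inf_{m\in\D}\UU_x^*(m),\qquad\text{where}\qquad\UU_x^*(m):=\sup_{\xi\in L^\infty(\RR^D)}\big\{\E{\tilde U(x+\xi)}-m(\xi)\big\}.
\end{equation}
Every $m\in\D$ is nonnegative: if $0\le\xi\le\one$, then $\one-\xi\in\B{\one}$ by \eqref{eqn:solid}, so $-\xi\in\C$.

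\begin{proposition}[Duality]\label{thm:duality}
Let Assumption \ref{ass:finite} hold and let $x\in\interior(\dom(u))$. Then
\begin{equation}\label{eqn:weak}
\E{\tilde U(X+\xi)}\le\UU_x^*(m)+m(\xi)\qquad\text{for all }X\in\B x,\ \xi\in L^\infty(\RR^D),\ m\in\D,
\end{equation}
and $u(x)=\min_{m\in\D}\UU_x^*(m)$.
\end{proposition}

\begin{proof}
In \eqref{eqn:weak} we may assume that $X+\xi\ge0$ a.s., since otherwise the left-hand side is $-\infty$. For $n\ge\|\xi\|_\infty$, let $X_n$ be the coordinatewise minimum of $X$ and $n\one$. Then $X_n+\xi\ge0$, and $X_n-x\in\C$ by \eqref{eqn:solid}. For $\epsilon>0$, the definition of $\UU_x^*$ and the inequality $m(X_n-x)\le0$ give
\[
\E{\tilde U(X_n+\xi+\epsilon\one)}\le\UU_x^*(m)+m(\xi)+\epsilon m(\one).
\]
The integrands are at least $\tilde U(\epsilon\one)>-\infty$, and they increase to $\tilde U(X+\xi+\epsilon\one)\ge\tilde U(X+\xi)$. Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{eqn:weak}. The case $\xi=0$ shows that $u(x)\le\UU_x^*(m)$ for all $m\in\D$.

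To find an $m$ giving equality, define
\[
\phi(\xi):=\sup\big\{\E{\tilde U(X+\xi)}:X\in\A x\big\},\qquad\xi\in L^\infty(\RR^D).
\]
If $\|\xi\|_\infty\le r$, then $u(x-r\one)\le\phi(\xi)\le u(x+r\one)<\infty$. Thus $\phi$ is bounded near $0$, and it is concave because $\A x$ is convex. It therefore has a supergradient $m\in\ba(\RR^D)$ at $0$. Since $x\in\A x$ and $\phi(0)=u(x)$,
\[
\E{\tilde U(x+\xi)}\le\phi(\xi)\le u(x)+m(\xi)\qquad\text{for all }\xi\in L^\infty(\RR^D),
\]
so $\UU_x^*(m)\le u(x)$. Finally, if $\xi\in\C$ then $\A x+\xi\subseteq\A x$, whence $u(x)\le\phi(-\xi)\le u(x)-m(\xi)$. Thus $m\in\D$.
\end{proof}

We can now prove the theorem of Campi and Owen.

\begin{theorem}\label{thm:optimal}
Let Assumptions \ref{ass:basic}, \ref{ass:finite}, \ref{ass:satiable} and \ref{ass:market} hold, and let $x\in\interior(\dom(u))$. Then the dual problem \eqref{eqn:dual} has a minimizer and its value is $u(x)$. The primal problem \eqref{eqn:primal} has a unique solution $\hat X_x$. For every dual minimizer $\hat m_x$, the vector $P(\mathrm d\hat m_x^c/\mathrm d\PP)$ is a.s.\ a point of $\interior(\RR_+^d)$ at which $U^*$ is differentiable, and
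\[
\hat X_x=\tilde I\left(\frac{\mathrm d\hat m_x^c}{\mathrm d\PP}\right)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
By Propositions \ref{thm:existence} and \ref{thm:duality}, both problems have solutions and their values agree. Let $X$ be any primal solution and $m$ any dual minimizer, and let $Y$ and $\Omega_k$ be as in \eqref{eqn:YH}. Since $\UU_x^*(m)=\E{\tilde U(X)}\in\RR$, inequality \eqref{eqn:weak} with $\xi=h\chi_A$ becomes
\[
\E{\big(\tilde U(X+h)-\tilde U(X)-\ip hY\big)\chi_A}\le0\qquad\text{for all }h\in\RR^D\text{ and all events }A\subseteq\Omega_k.
\]
Take for $A$ the part of $\Omega_k$ on which the expression in parentheses is positive. This event must be null. As $\PP(\Omega_k)\to1$, outside a single null set we have
\[
\tilde U(X+h)\le\tilde U(X)+\ip hY\qquad\text{for all }h\in\mathbb Q^D.
\]
Because $\tilde U$ is increasing, approximation from above extends this to all $h\in\RR^D$. In particular $PY\in\partial U(PX)$ a.s. Lemma \ref{thm:legendre} now gives the assertion about $PY$, together with
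\begin{equation}\label{eqn:foc}
PX=-\nabla U^*(PY)\quad\text{a.s.}
\end{equation}

It remains to show that $X^j=0$ for $j>d$. Exchange the holding in asset $j$ for asset $1$, by setting
\[
X':=X-X^je^j+(X^j/\pi_T^{j1})e^1.
\]
Then $X'\in\B x$ by \eqref{eqn:solid}, and $PX'\ge PX$, so $X'$ is also a primal solution. Equation \eqref{eqn:foc} holds for every primal solution. Hence $PX'=PX$, which means that $X^j=0$.

We have shown that $X=\tilde I(Y)$ for every primal solution and every dual minimizer. This proves both the formula and uniqueness.
\end{proof}

\begin{remark}
A footnote in \cite{CampOwen} observes that upper semi-continuity of $U$ can be weakened to Borel measurability. That version follows from Theorem \ref{thm:optimal} as well. The function $\bar U:=\cl(U)=\lim_{\epsilon\searrow0}U(\cdot+\epsilon\one)$ agrees with $U$ on $\interior(\RR_+^d)$ and satisfies Assumption \ref{ass:basic}. Since $U\le\bar U\le U(\cdot+\epsilon\one)$, the corresponding value functions and dual functionals satisfy
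\[
u\le\bar u\le u(\cdot+\epsilon\one),\qquad\UU_x^*(m)\le\bar\UU_x^*(m)\le\UU_x^*(m)+\epsilon m(\one)
\]
for all $\epsilon>0$ and $m\in\D$. So the dual problems coincide and $\cl(\bar u)=\cl(u)$; in particular the domains of $u$ and $\bar u$ have the same interior, on which $\bar u=u$. The theorem therefore applies to $\bar U$. Its optimizer has $P\hat X_x\in\interior(\RR_+^d)$ by Lemma \ref{thm:legendre}, so it is optimal for $U$. Conversely, every optimizer for $U$ is optimal for $\bar U$.
\end{remark}

\section{Appendix}

\subsection*{Proof of Lemma \ref{thm:compact}}

By \cite[Lemma A1.1]{DelbScha}, for any sequence $(f_n)$ of $[0,\infty)$-valued random variables there are $f_n'\in\conv(f_n,f_{n+1},\dots)$ which converge a.s.\ in $[0,\infty]$. Convex combinations of this kind preserve limits that already exist. Treating the $D$ coordinates in turn, we obtain $X_n'\in\conv(X_n,X_{n+1},\dots)$ converging a.s.\ to a $[0,\infty]^D$-valued $X$. By Fatou's lemma, $X$ satisfies the inequalities of Theorem \ref{thm:superrep}. Since $\Z^s\neq\emptyset$ and $Z_T$ has strictly positive coordinates, $X$ is finite a.s. Hence $X\in\B x$.\qed

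\subsection*{Proof of Lemma \ref{thm:legendre}}

For $t>0$, concavity and $p\in\partial U(z)$ give
\[
t\ip\one{\nabla U(z+t\one)}\le U(z+t\one)-U(z)\le t\ip\one p.
\]
As $\nabla U\ge0$, the gradients $\nabla U(z+t\one)$ stay bounded as $t\searrow0$. By essential smoothness, $z\in\interior(\RR_+^d)$. The same holds for every maximizer of $U-\ip\cdot p$, so by strict concavity $z$ is the only one.

Since $U$ is upper semi-continuous, the subgradients of $U^*$ at $p$ are exactly the negatives of these maximizers \cite[Theorem 23.5]{Rock}. A convex function with a unique subgradient at a point is finite nearby and differentiable at that point \cite[Theorem 25.1]{Rock}. Thus $\nabla U^*(p)=-z$. Finally, $U^*=\infty$ outside $\RR_+^d$ because $U$ is increasing, so $p\in\interior(\RR_+^d)$.\qed

\end{document}
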